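\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\To}{\longrightarrow}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\textup{(E)}}
\newcommand{\Ep}{\textup{(E$_p$)}}
\newcommand{\WA}{\textup{(WA$_p$)}}
\newcommand{\WAone}{\textup{(WA$_p^1$)}}

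\begin{document}

\title[Zero-cycles on finite quotients]{Descent of weak approximation for zero-cycles to finite quotients of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: 0-cycle, Brauer--Manin obstruction, descent, Enriques surface}
\thanks{\textit{MSC 2020}: 14G12 (11G35, 14C25, 14J28)}

\begin{abstract}
The Brauer--Manin obstruction is expected to control 0-cycles on all smooth projective varieties over number fields. We show that this conjecture passes from the twists of a simply connected variety to its quotient by a finite group, as soon as each Sylow subgroup has prime order or has a fixed point. In particular, the conjecture for K3 surfaces implies the conjecture for Enriques surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a smooth projective geometrically integral variety over a number field $k$. Evaluating Brauer classes on local 0-cycles and summing the invariants gives a complex
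$$\varprojlim_n\CH_0(V)/n\To\prod_{v\in\Omega_k}\varprojlim_n\CH_0'(V_{k_v})/n\To\Hom(\Br(V),\Q/\Z),\leqno(\textup{E})$$
whose terms are recalled in \S\ref{pairing}. A conjecture due to J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, K. Kato and S. Saito \cite{CTS81,KS86,CT95} asserts that \E{} is always exact; we use the formulation of \cite{Wit12}. It is known for curves whose jacobian has finite Tate--Shafarevich group \cite{Sai89}, for conic bundles over the projective line \cite{Sal88}, and for compactifications of homogeneous spaces of connected linear groups \cite{HW20}.

This paper is about the behaviour of the conjecture under quotients by finite groups. For rational points, a quotient can have obstructions that its Brauer group does not see. The Brauer--Manin obstruction is expected to be the only one on K3 surfaces. On Enriques surfaces, however, it is insufficient both for weak approximation \cite{HS05} and for the Hasse principle \cite{BBMPV}. We prove that nothing is lost in this way for 0-cycles.

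\begin{thm*}
Let $Y$ be a smooth projective geometrically integral variety over a number field $k$ with $\Pic(Y_{\bar k})$ torsion-free. Let $G$ be a finite group acting faithfully on $Y$, each of whose Sylow subgroups has prime order or fixes a geometric point. Suppose that \E{} is exact for all twists of $Y$ by $G$-torsors over finite extensions of $k$. Then \E{} is exact for every smooth projective model of $Y/G$.
\end{thm*}

No assumption is made on $\HH^2(Y,\mathcal O_Y)$, on the Chow group of $Y_{\bar k}$, or on the finiteness of Brauer groups. We deduce the following statements.
\begin{itemize}
\item[-] The conjecture for K3 surfaces implies the conjecture for Enriques surfaces.
\item[-] So does A. Skorobogatov's conjecture on \emph{rational points} of K3 surfaces.
\item[-] If $\Pic(V_{\bar k})$ is torsion-free, the conjecture passes from $V$, over all finite extensions of $k$, to $V^r/G$ for every permutation group $G\subset\mathfrak S_r$.
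\end{itemize}
Theorem \ref{mainthm} and its corollaries in \S\ref{results} give the precise forms. The closest earlier results are the following.
\begin{itemize}
\item[-] For rationally connected $Y$, descent theorems for 0-cycles were obtained by Y. Harpaz and O. Wittenberg \cite{HW20} and, for arbitrary linear groups, by Nguyen Manh Linh \cite{Linh}.
\item[-] F. Balestrieri and J. Berg \cite{BB24} treated Enriques surfaces under Skorobogatov's conjecture. They approximate the local 0-cycles which survive an \'etale-Brauer obstruction, a priori a stronger condition than orthogonality to the Brauer group.
\item[-] Y. Liang \cite{Lia20} treated products. F. Balestrieri \cite{Bal26} treated Weil restrictions and the full symmetric powers $V^r/\mathfrak S_r$. Both assume that the Brauer groups are finite modulo constants.
\end{itemize}

Like these results, ours is a transfer statement: it does not establish \E{} for any K3 surface. It also does not cover free actions of groups whose order is divisible by a square, see Remark \ref{limits}.

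The twists of a cyclic cover form a family over $\Gm$. If the cover is unramified, the fibres at $0$ and $\infty$ are multiple, so that the fibration theorem of \cite{HW16} does not apply. Our main point is Proposition \ref{keyprop}, which is unconditional. We use the action of $\Gm$ on the family to move local points from one fibre to another. This allows us to specialise at an algebraic number all of whose valuations outside a finite set are highly divisible, and the degenerate fibres then play no role. The reduction to cyclic covers through Sylow subgroups follows \cite{HW20}. We fix terminology in \S\ref{notions}, state the results in \S\ref{results}, and prove them in \S\ref{proofs}.

\section{Terminology and conventions}\label{notions}

\subsection{Notation}
Throughout, $k$ is a number field, $\Omega_k$ is its set of places, $\bar k$ is an algebraic closure, $\Gamma_k=\mathrm{Gal}(\bar k/k)$, and $p$ is a prime. For an abelian group $A$ we write $A\{p\}$ for its $p$-primary torsion and $\widehat A=\varprojlim_r A/p^r$. A $p$-primary group is \emph{of cofinite type} if it is the sum of a finite group and finitely many copies of $\Q_p/\Z_p$.

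A \emph{projective variety} is assumed to be smooth and geometrically integral. We write $\overline V=V_{\bar k}$. A \emph{model} of a geometrically integral $k$-scheme of finite type is a projective variety birational to it. The groups $\Br(V)$ and $\CH_0(V)$, and hence the exactness of \E, do not depend on the choice of a model. The image of $\Br(k)$ in $\Br(V)$ is denoted by $\Br_0(V)$. The condition $\HH^1(\overline V,\Z/p)=0$ means that $\Pic(\overline V)$ has no $p$-torsion. It implies that $\HH^1(V,\mathcal O_V)=0$ and that $\Pic(\overline V)$ is finitely generated.

If a finite $k$-group scheme $G$ acts on a projective variety $Y$, a \emph{twist} of $Y$ is the $K$-variety $Y^\sigma$ attached to a finite extension $K/k$ and a class $\sigma\in\HH^1(K,G)$.

\subsection{The Brauer--Manin pairing}\label{pairing}
Let $V$ be a projective variety. For $b\in\Br(V)$ and a 0-cycle $z_v=\sum n_xx$ on $V_{k_v}$, put
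$$\langle b,z_v\rangle_v=\sum n_x\,\mathrm{inv}_v\bigl(\mathrm{cores}_{k_v(x)/k_v}b(x)\bigr)\in\Q/\Z.$$
We use the same notation on open varieties. The group $\CH_0'(V_{k_v})$ is $\CH_0(V_{k_v})$ for finite $v$, and is the quotient of $\CH_0(V_{k_v})$ by the norms from $\mathbb C$ for archimedean $v$. Summing over $v$ gives the second map of \E.

We work one prime at a time. Set
$$\A_p(V)=\prod_{v\in\Omega_k}\widehat{\CH_0'(V_{k_v})},$$
and let $\A_p(V)^{\Br}$ be the orthogonal of $\Br(V)\{p\}$. Then \E{} is exact if and only if, for every $p$, the following holds:
$$\widehat{\CH_0(V)}\To\A_p(V)^{\Br}\quad\text{is surjective.}\leqno(\textup{E}_p)$$
A family $z\in\A_p(V)^{\Br}$ is orthogonal to $\Br(k)\{p\}$. By class field theory it has a \emph{degree} $\delta\in\Z_p$: we have $\deg z_v=\delta$ at finite places and, if $p=2$, $\deg z_v\equiv\delta \pmod 2$ at real places. A congruence in $\A_p(V)$ modulo an integer only involves the $p$-part of that integer.

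\subsection{Weak approximation}
\begin{defn}
We say that $V$ satisfies \WA{} if for every $z\in\A_p(V)^{\Br}$, every power $n$ of $p$ and every finite set $S\subset\Omega_k$, some global 0-cycle is congruent to $z_v$ modulo $n$ for all $v\in S$. We say that $V$ satisfies \WAone{} if this holds for all $z$ of degree $1$.
\end{defn}
Clearly \Ep{} implies \WA, which implies \WAone.

\section{Main results and their consequences}\label{results}

\begin{thm}\label{mainthm}
Let $G$ be a finite $k$-group scheme acting faithfully on a projective variety $Y$, let $X$ be a model of $Y/G$, and let $p$ be a prime. Assume that:
\begin{enumerate}
\item $\HH^1(\overline Y,\Z/p)=0$, and the same holds for a model of $\overline Y/H$ whenever $H\subset G(\bar k)$ is a $p$-subgroup which is not a Sylow $p$-subgroup;
\item every twist of $Y$ satisfies \WAone.
\end{enumerate}
Then $X$ satisfies \Ep.
\end{thm}

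\begin{rem}\label{whenholds}
Suppose that $\HH^1(\overline Y,\Z/p)=0$. Then (1) holds if $p^2$ does not divide the order of $G$. By Lemma \ref{fixedpoint} it also holds if a Sylow $p$-subgroup fixes a point of $\overline Y$. This gives the theorem of the introduction. Condition (1) holds as well for rationally connected $Y$, since rationally connected varieties are simply connected; this recovers the case of finite groups in \cite{Linh}.
\end{rem}

\begin{cor}\label{enriques}
Let $X$ be an Enriques surface over $k$ and let $Y\to X$ be a K3 double cover. Then \E{} is exact for $X$ under either of the following assumptions:
\begin{itemize}
\item[-] \E{} is exact for every twist of $Y$;
\item[-] on every twist of $Y$, the rational points are dense in the Brauer--Manin set.
\end{itemize}
\end{cor}

\begin{proof}
The first case is Theorem \ref{mainthm} for $G=\mu_2$. The second reduces to the first, as follows. Let $V$ be a K3 surface whose rational points are dense in the Brauer--Manin set over all finite extensions. By E. Ieronymou \cite{Ier21}, every family of local 0-cycles of a common degree on $V$ which is orthogonal to $\Br(V)$ can be approximated, modulo any integer and at any finite set of places, by a global 0-cycle of that degree. As $\Br(V)/\Br_0(V)$ is finite \cite{SZ08}, this implies that \E{} is exact for $V$ by \cite[Proposition 4.4]{Bal26}.
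\end{proof}

The twists of a power of a variety by permutations are Weil restrictions. The next theorem is \cite[Theorem 1.3]{Bal26} with the finiteness assumption on the transcendental Brauer group removed.

\begin{thm}\label{weilthm}
Let $L_1,\dots,L_s$ be finite extensions of $k$. Let $V_i$ be a projective variety over $L_i$ with $\HH^1(\overline{V_i},\Z/p)=0$ which satisfies \WAone{} over every finite extension of $L_i$. Then $\prod_i\mathrm R_{L_i/k}V_i$ satisfies \Ep.
\end{thm}

\begin{cor}\label{permutation}
Let $V$ be a projective variety of positive dimension with $\Pic(\overline V)$ torsion-free, such that \E{} is exact for $V_K$ for every finite extension $K/k$. Then for every subgroup $G\subset\mathfrak S_r$ the sequence \E{} is exact for the models of $V^r/G$.
\end{cor}

\begin{proof}
The group $G$ fixes the diagonal of $V^r$, so (1) holds for all $p$. The twists of $V^r$ are the varieties $\mathrm R_{L/K}(V_L)$, with $L$ an \'etale algebra of degree $r$ over a finite extension $K$ of $k$. So (2) holds by Theorem \ref{weilthm}.
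\end{proof}

\begin{rem}\label{limits}
Condition (1) allows $\Pic(\overline X)$ to have torsion, as it does for Enriques surfaces. It fails if a group of order $p^2$ acts freely. In that case an intermediate quotient has $p$-torsion in its Picard group, hence an infinite algebraic Brauer group, and the proof of Lemma \ref{specialisation} breaks down. We do not treat this case.
\end{rem}

\section{Proofs of the theorems}\label{proofs}

\subsection{Preliminaries}

\subsubsection{Functoriality}\label{functoriality}
Let $V$ be a projective variety over $k$ and $V'$ a projective variety over a finite extension $K$. Let $g:V'\dashrightarrow V$ be a dominant rational map of $k$-schemes of finite degree $e=[K(V'):k(V)]$. Resolving the indeterminacy of $g$ gives maps $g_*$ and $g^*$ on $\CH_0$ and on $\A_p$, with $g_*g^*=e$. They are adjoint to the restriction and corestriction of unramified Brauer groups, as one checks after moving the cycles into the locus where $g$ is finite \'etale. Hence both maps preserve orthogonality to the Brauer group. In particular, if $e$ is prime to $p$, then \WA{} for $V'$ implies \WA{} for $V$.

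\subsubsection{From weak approximation to exactness}
The iteration in the next proof is that of \cite[Proposition 4.4]{Bal26}, where $\Br(V)/\Br_0(V)$ is assumed to be finite.

\begin{lem}\label{WAtoE}
Let $V$ be a projective variety with $\HH^1(V,\mathcal O_V)=0$. Then \WA{} implies \Ep.
\end{lem}

\begin{proof}
Let $z\in\A_p(V)^{\Br}$ and let $n$ be a power of $p$. We first show that $z$ is congruent modulo $n$ to a global cycle at \emph{all} places. Let $S_0$ be a finite set containing the archimedean and $p$-adic places, such that $V$ has a smooth projective model $\mathcal V$ over the $S_0$-integers. Put $d=\dim V$. For $v\notin S_0$ with residue field $\kappa(v)$, the specialisation and cycle maps
$$\CH_0(V_{k_v})/n\To\CH_0(\mathcal V_{\kappa(v)})/n\To\HH^{2d}(\mathcal V_{\kappa(v)},\mu_n^{\otimes d})$$
are bijective, by \cite[Corollary 0.10]{SS10} and by unramified class field theory \cite{KS83}. On global cycles their composition factors through the finite group $\HH^{2d}(\mathcal V,\mu_n^{\otimes d})$. So $\CH_0(V)$ has finite image in $\prod_{v\notin S_0}\CH_0(V_{k_v})/n$. Apply \WA{} to an increasing sequence of finite sets containing $S_0$ and exhausting $\Omega_k$. Infinitely many of the resulting cycles have the same image in this product, and any of these agrees with $z$ modulo $n$ everywhere.

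The group $\Br(V)\{p\}$ has a filtration with three graded pieces: a quotient of $\Br(k)\{p\}$, a subgroup of $\HH^1(k,\Pic(\overline V))$, and a subgroup of $\Br(\overline V)\{p\}$. The first is divisible up to exponent $2$, the second has finite exponent, and the third is of cofinite type. Hence there is $c$ with $p^c\Br(V)\{p\}=p^{c+1}\Br(V)\{p\}$.

By the first paragraph, $z=z_0+p^{c+1}u$ with $z_0$ global and $u\in\A_p(V)$. Then $u$ is orthogonal to $p^{c+1}\Br(V)\{p\}$, so that $z'=p^cu$ lies in $\A_p(V)^{\Br}$, and $z=z_0+pz'$. Iterating, we obtain global cycles $z_i$ such that $\sum_i p^iz_i\in\widehat{\CH_0(V)}$ maps to $z$.
\end{proof}

\subsubsection{Divisible Brauer classes}
For a projective variety $V$, let $D(V)\subset\Br(V)\{p\}$ be the inverse image of the maximal divisible subgroup of $\Br(V)\{p\}/\Br_0(V)\{p\}$.

\begin{lem}\label{divisible}
Suppose that $\HH^1(V,\mathcal O_V)=0$. Then $\Br(V)\{p\}/D(V)$ has finite exponent. If $v\nmid p$, then $D(V)$ is orthogonal to all 0-cycles of degree $0$ on $V_{k_v}$.
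\end{lem}

\begin{proof}
The group $\Br(V)\{p\}/\Br_0(V)\{p\}$ is an extension of a group of cofinite type by a group of finite exponent. Some multiple of it is therefore of cofinite type, and a further multiple is divisible.

A 0-cycle $u$ of degree $0$ on $V_{k_v}$ lies on a smooth projective geometrically integral curve $C$. As $v\nmid p$, the group $\Pic^0(C)$ has a $p$-divisible subgroup of some finite index $c$. So $cu$ is orthogonal to $\Br(V)\{p\}$. Every element of $D(V)$ lies in $c\,\Br(V)\{p\}+\Br_0(V)$, hence vanishes on $u$.
\end{proof}

\subsubsection{The formal lemma}
We use the following form of D. Harari's formal lemma, compare \cite{CTSkSD}.

\begin{lem}\label{formal}
Let $W$ be a smooth geometrically integral $k$-variety with a model $W^c$. Let $\mathfrak B\subset\Br(W)$ be a finite subgroup and $S\subset\Omega_k$ a finite set. Every homomorphism $\mathfrak B\to\Q/\Z$ which vanishes on $\mathfrak B\cap\Br(W^c)$ is a finite sum $\sum_{v\notin S}\langle\,\cdot\,,u_v\rangle_v$, where $u_v$ is a 0-cycle of degree $0$ on $W_{k_v}$.
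\end{lem}

\begin{proof}
If $b\in\mathfrak B$ is killed by all such sums, then $b$ is constant on $W(k_v)$ for $v\notin S$. Evaluating at integral points shows that the constant is $0$ for almost all $v$. By \cite[Th\'eor\`eme 2.1.1]{Har94}, this forces $b\in\Br(W^c)$. We conclude by duality for finite abelian groups.
\end{proof}

\subsubsection{Fixed points}

\begin{lem}\label{fixedpoint}
Let $Y$ be a projective variety with $\HH^1(\overline Y,\Z/p)=0$. Let $H$ be a finite group of automorphisms of $\overline Y$ generated by elements having a fixed point. Then $\HH^1(Z,\Z/p)=0$ for every model $Z$ of $\overline Y/H$.
\end{lem}

\begin{proof}
A class in $\HH^1(Z,\Z/p)$ is unramified, so it dies in $\bar k(Y)$ and comes from a character $\psi:H\to\Z/p$. Let $h\in H$ fix a point, and let $\zeta$ be a root of unity of the same order as $h$. Choose local parameters at that point with $h(x_i)=\zeta^{a_i}x_i$ and $a_i\geq1$. The monomial valuation with weights $a_i$ is preserved by $h$, which acts by $\zeta^j$ on its graded piece of degree $j$. So $h$ acts trivially on the residue field, that is, $h$ lies in the inertia group. Hence $\psi(h)=0$.
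\end{proof}

\subsubsection{Algebraic numbers with divisible valuations}
As in \cite{Sal88,CTSkSD,Lia13}, we produce a closed point of the line by approximating local polynomials. Here we fix both the leading and the constant coefficient, and we prescribe the Newton polygon at the auxiliary place.

\begin{lem}\label{polynomial}
Assume that $k$ contains the $p$-th roots of unity. Let $k'/k$ be a finite Galois extension, $\Sigma\subset\Omega_k$ a finite set containing the archimedean places, $a\in k^\times$ a $\Sigma$-unit, and $m\geq1$, $\Delta\geq4$ integers. For $v\in\Sigma$, let $A_v$ be an \'etale $k_v$-algebra of degree $\Delta$ and let $t_v\in A_v^\times$ have norm $a$. Then there exist an extension $K/k$ of degree $\Delta$ and $\theta\in K^\times$ such that:
\begin{itemize}
\item[-] for $v\in\Sigma$, there is an isomorphism $K\otimes k_v\simeq A_v$ under which $\theta\in t_vA_v^{\times m}$;
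\item[-] at every place of $K$ not above $\Sigma$, the valuation of $\theta$ is divisible by $m$;
\item[-] $K\otimes_kk'$ is a field in which $\theta$ is not a $p$-th power.
\end{itemize}
\end{lem}

\begin{proof}
The elements of norm $a$ in $A_v$ are the points of a smooth geometrically irreducible variety, on which the discriminant does not vanish identically. After a small perturbation of $t_v$, we may thus assume that its characteristic polynomial $F_v$ is separable.

Choose distinct places $v_0,v_1,v_2\notin\Sigma$ not dividing $p$, with $v_1$ and $v_2$ totally split in $k'$. We look for
$$F=T^\Delta+c_{\Delta-1}T^{\Delta-1}+\dots+c_1T+(-1)^\Delta a\in k[T]$$
subject to the following conditions:
\begin{enumerate}
\item[(a)] $F$ is close to $F_v$ for $v\in\Sigma$, and is integral outside $\Sigma\cup\{v_0\}$;
\item[(b)] $F$ is irreducible modulo $v_1$;
\item[(c)] modulo $v_2$, $F$ has a simple root in $\kappa(v_2)$ which is not a $p$-th power;
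\item[(d)] $v_0(c_j)=-Mmj(\Delta-j)$ for $0<j<\Delta$, for some integer $M>0$.
\end{enumerate}
Condition (b) can be met with the given constant term. Indeed, if $q=\#\kappa(v_1)$, then $\mathbb F_{q^\Delta}$ has more than $q^{\Delta-1}$ elements of a given non-zero norm, and fewer than $2q^{\Delta/2}$ elements in proper subfields. For (c), take $(T-c)h(T)$ with $c$ not a $p$-th power, fix the constant term of $h$, and adjust its linear term so that $h(c)\neq0$.

So (a), (b) and (c) hold as soon as each $c_j$ lies in a certain non-empty open subset $O_j$ of the ad\`eles away from $v_0$. Let $D_R$ be the open disc of radius $R$ in $k_{v_0}$. By strong approximation, the open sets $k-(O_j\times D_R)$ cover the ad\`eles $\mathbf A_k$ as $R$ grows. As $\mathbf A_k/k$ is compact, a single $R$ suffices. We can therefore choose $c_j\in k\cap O_j$ within $v_0$-adic distance $R$ of any given element of $k_{v_0}$. This gives (d) for large $M$.

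Let $K=k[T]/(F)$ and let $\theta$ be the class of $T$. The first assertion follows from (a) and Krasner's lemma. Outside $\Sigma\cup\{v_0\}$ the element $\theta$ is a unit. At $v_0$ the Newton polygon of $F$ has $\Delta$ distinct slopes, all divisible by $m$. This gives the second assertion. The third follows from (b), (c) and Hensel's lemma, since $k'$ embeds in $k_{v_1}$ and in $k_{v_2}$.
\end{proof}

\subsection{The family of twists of a cyclic cover}\label{cyclic}
In this subsection $k$ contains the $p$-th roots of unity, and $Y$ is a projective variety with $\HH^1(\overline Y,\Z/p)=0$. We are given an action of $\mu_p$ on $Y$, which may be trivial, and a model $X$ of $Y/\mu_p$. Note that $\HH^1(X,\mathcal O_X)=0$. Put
$$\Y=(Y\times\Gm)/\mu_p,\qquad \zeta\cdot(y,s)=(\zeta y,\zeta^{-1}s).$$
The function $t=s^p$ defines a smooth projective morphism $\Y\to\Gm$. Its fibre $Y^\theta$ at $\theta\in K^\times$ is a twist of $Y$.

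The group $\Gm$ acts on $\Y$ through the second factor, with $t(\lambda\cdot x)=\lambda^pt(x)$. There are a dense open subset $U\subset X$, a $\Gm$-stable dense open subset $\Y^0\subset\Y$, and a $\Gm$-invariant projection $q:\Y^0\to U$ which identifies $\Y^0$ with $U\times\Gm$. (If the action of $\mu_p$ is non-trivial, $q$ is a $\Gm$-torsor over the image of the free locus, and we shrink $U$.) Thus $\Br(X)$ is the unramified Brauer group of $\Y$. The restriction of $q$ to a fibre is a rational map $g:Y^\theta\dashrightarrow X$ of degree $[K:k]$ or $p[K:k]$.

\begin{lem}\label{scaling}
Let $b\in\Br(\Y)$ be killed by $N$. For every field $F\supset k$, every $x\in\Y(F)$ and every $\lambda\in F^\times$, we have $b(\lambda^N\cdot x)=b(x)$.
\end{lem}

\begin{proof}
The pull-back of $b$ along the orbit map $\lambda\mapsto\lambda\cdot x$ has the form $b(x)+(\chi,\lambda)$, where $\chi\in\HH^1(F,\Q/\Z)$ is its residue at $0$. We have $N\chi=0$.
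\end{proof}

The next lemma extends Harari's specialisation argument \cite{Har94} to transcendental classes. For constant families with finite Brauer group, see \cite{Ier21} and \cite[Lemma 2.4]{Bal26}.

\begin{lem}\label{specialisation}
There exist a finite $p$-subgroup $B\subset\Br(\Y)$ and a finite Galois extension $k'/k$ with the following property. Let $K/k$ be finite and $\theta\in K^\times$, and suppose that $K\otimes_kk'$ is a field in which $\theta$ is not a $p$-th power. Then $\Br(Y^\theta)\{p\}$ is generated by the images of $\Br(K)\{p\}$, of $B$ and of $D(X)$.
\end{lem}

\begin{proof}
Let $T=\Spec\,\bar k[t^{\pm1/p^\infty}]$. Then $\overline Y\times T\to\Y$ is a pro-Galois cover with group $\Pi=\Z_p(1)\rtimes\Gamma_k$. The Picard group of $\overline Y\times T$ is $P=\Pic(\overline Y)$. As $T$ has no higher cohomology with $p$-primary torsion coefficients, the Kummer sequence shows that its $p$-primary Brauer group is $Q=\Br(\overline Y)\{p\}$. The group $\Pi$ acts on $P$ and $Q$ through $\mu_p\times\Gamma_k$. Since $k$ is a number field,
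$$\HH^3(\Pi,\mathcal O(T)^\times)=\HH^3(\mathbb G_{\mathrm m,k},\Gm)=\HH^3(k,\bar k^\times)\oplus\HH^3(k,\Z)=0,$$
and likewise $\HH^3(K,\bar k^\times)=0$. The Hochschild--Serre spectral sequences therefore give exact sequences
\begin{gather*}
0\to\HH^1(\Pi,P)\{p\}\to\bigl(\Br(\Y)/\Br(\mathbb G_{\mathrm m,k})\bigr)\{p\}\to Q^\Pi\xrightarrow{\ \partial\ }\HH^2(\Pi,P),\\
0\to\HH^1(K,P)\{p\}\to\bigl(\Br(Y^\theta)/\Br_0(Y^\theta)\bigr)\{p\}\to Q^{\Gamma_K}\To\HH^2(K,P).
\end{gather*}
A compatible system of roots of $\theta$ defines a homomorphism $\Gamma_K\to\Pi$ and a map from the first sequence to the second.

Let $b\in Q^\Pi$. Its corestriction to $\overline X$ lies in $\Br(\overline X)^{\Gamma_k}$ and pulls back to $b$ or $pb$. The cokernel of $\Br(X)\to\Br(\overline X)^{\Gamma_k}$ is finite \cite[Th\'eor\`eme 2.1]{CTSk13}. With Lemma \ref{divisible}, this shows that the cokernel of $D(X)\to Q^\Pi$ has finite exponent. It is of cofinite type, hence finite. It follows that $\partial(Q^\Pi)$ is finite. The group $\HH^1(\Pi,P)\{p\}$ is also finite, as $P$ has no $p$-torsion. So we may choose a finite $p$-subgroup $B\subset\Br(\Y)$ which, together with $D(X)$, generates $\bigl(\Br(\Y)/\Br(\mathbb G_{\mathrm m,k})\bigr)\{p\}$.

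The image of $\Pi$ in $\mathrm{Aut}(Q)$ is a compact $p$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{Ser}. Choose an open normal subgroup $\Pi_0=p^j\Z_p(1)\rtimes\Gamma_{k'}$, with $j\geq1$ and $\mu_{p^j}\subset k'$, so small that it acts trivially on $P$, maps into this Frattini subgroup, and $\partial(Q^\Pi)$ is inflated from $\HH^2(\Pi/\Pi_0,P)$.

Under the hypothesis on $(K,\theta)$, Kummer theory shows that $\Gamma_K\to\Pi/\Pi_0$ is onto. Hence $\Gamma_K$ and $\Pi$ have the same image in $\mathrm{Aut}(Q)$, and $Q^{\Gamma_K}=Q^\Pi$. For a profinite group $H$ acting trivially on $P$ we have $\HH^1(H,P)\{p\}=0$. By inflation and restriction, the left-hand terms of both sequences equal $\HH^1(\Pi/\Pi_0,P)\{p\}$, and $\HH^2(\Pi/\Pi_0,P)\{p\}$ injects into $\HH^2(K,P)$. A diagram chase now shows that the map between the two quotients of Brauer groups is onto.
\end{proof}

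\begin{prop}\label{keyprop}
Let $z\in\A_p(X)^{\Br}$, let $n$ be a power of $p$, and let $S\subset\Omega_k$ be finite. There exist a finite extension $K/k$, an element $\theta\in K^\times$ and a family $y\in\A_p(Y^\theta)^{\Br}$ of degree $1$ such that:
\begin{enumerate}
\item each component $y_w$ is congruent modulo $n$ to a point of $Y^\theta(K_w)$;
\item $g_*y-z$ is congruent modulo $n$, at the places of $S$, to a global 0-cycle on $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a closed point $x_0\in X$, of degree $d_0$. After adding a $\Z_p$-multiple of $x_0$ to $z$, we may assume that the degree of $z$ is an integer $\delta\geq4$ divisible by the prime-to-$p$ part of $d_0$. Then, modulo any power of $p$, each $z_v$ is represented by a 0-cycle of degree $\delta$, which we can move into $U$.

Take $B$ and $k'$ from Lemma \ref{specialisation}, and put
$$N=n\cdot\#B,\qquad m=pN,\qquad m'=m\delta.$$
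Enlarge $S$ so that it contains the archimedean and $p$-adic places, that $\Y\to\Gm$ extends to a smooth projective morphism over the $S$-integers, and that the classes of $B$ extend to this model. By the Lang--Weil estimates and Hensel's lemma, we may also assume the following.
\begin{enumerate}
\item[$(*)$] If $v\notin S$, if $F/k_v$ is finite and if $u\in F$ is a unit, then $Y^u(F)$ is non-empty and $B$ vanishes on it.
\end{enumerate}

\emph{Step 1: lifting the cycles to $\Y$.} Let $\mathfrak B\subset\Br(\Y)$ be generated by $B$ and the cyclic algebras $(\chi,t)$, where $\chi\in\HH^1(k,\Z/m')$ is unramified outside $S$. It is a finite group killed by $m'$. If $\chi\neq0$ has order prime to $p$, then $(\chi,t)$ is ramified, since its restriction to the generic $\Gm$-orbit has residue $p\chi\neq0$. So $\mathfrak B\cap\Br(X)$ is a $p$-group.

Let $S'\supset S$ be a finite set outside which $\mathfrak B\cap\Br(X)$ vanishes on all local 0-cycles of $X$. For $v\in S'$, choose a 0-cycle $c_v$ of degree $\delta$ on $\Y^0_{k_v}$ with $q_*c_v\equiv z_v \pmod{m'}$. For $v\notin S'$, let $c_v$ be $\delta$ times a point of $Y^1(k_v)$. The family $(c_v)$ is orthogonal to $\mathfrak B\cap\Br(X)$. By Lemma \ref{formal}, after changing finitely many $c_v$ with $v\notin S$ by cycles of degree $0$, it is orthogonal to $\mathfrak B$.

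\emph{Step 2: making the norm of $t$ global.} For $c_v=\sum n_xx$, put
$$t(c_v)=\prod\Nm_{k_v(x)/k_v}(t(x))^{n_x}\in k_v^\times.$$
The id\`ele $(t(c_v))_v$ is killed by every $\chi\in\HH^1(k,\Z/m')$ unramified outside $S$. By class field theory, there are $a\in k^\times$ and $u_v\in k_v^\times$, with $u_v=1$ for $v\in S$ and $u_v$ a unit for $v\notin S$, such that $u_v\,t(c_v)\in a\,k_v^{\times m'}$ for all $v$.

Let $\Sigma\supset S$ be a finite set outside which $a$ is a unit and $c_v$ is supported on $Y^1$. For $v\in\Sigma\setminus S$, add to $c_v$ the difference of a point of $Y^{u_v}(k_v)$ and a point of $Y^1(k_v)$. In view of $(*)$, we now have
\begin{equation}\label{conditions}
t(c_v)\in a\,k_v^{\times m'}\quad(v\in\Sigma),\qquad\sum_{v\in\Sigma}\langle b,c_v\rangle_v=0\quad(b\in B).
\end{equation}

\emph{Step 3: making the cycles effective.} Let $d$ be a sufficiently divisible multiple of $d_0$. For $v\in\Sigma$, let $e_v$ be the multiple of degree $d$ of the reduced support of $c_v$. We may assume that every point of this support has positive multiplicity in $c_v+m'e_v$. This cycle has degree
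$$\Delta=\delta+m'd=\delta(1+md).$$
We view it as a point $x_v\in\Y(A_v)$, where $A_v$ is the product of its residue fields, repeated according to the multiplicities.

By \eqref{conditions}, the norm of $t(x_v)\in A_v^\times$ is $a\lambda^{-m'}$ for some $\lambda\in k_v^\times$. Write $c_v=\sum n_xx$. Let $\Lambda\in A_v^\times$ have component $\lambda^{n_x}$ in one copy of $k_v(x)$ for each $x$, and component $1$ elsewhere. Its norm is $\lambda^\delta$. So, after replacing $x_v$ by $\Lambda^N\cdot x_v$, the norm of $t(x_v)$ is exactly $a$. This replacement does not change the values of $B$, by Lemma \ref{scaling}. For $v\in S$ it does not change the image under $q$ either.

\emph{Step 4: choosing the fibre.} Apply Lemma \ref{polynomial} to the elements $t(x_v)$, obtaining $K$ and $\theta$. We define points $y^0_w\in Y^\theta(K_w)$ at all places $w$ of $K$.
\begin{itemize}
\item[-] For $v\in\Sigma$, write $\theta=\lambda^mt(x_v)$ in $K\otimes k_v\simeq A_v$. The points $y^0_w$ with $w\mid v$ are the components of $\lambda^N\cdot x_v$.
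\item[-] For $w$ not above $\Sigma$, write $\theta=\lambda^mu$ with $u$ a unit of $K_w$. Choose $x\in Y^u(K_w)$ by $(*)$, and put $y^0_w=\lambda^N\cdot x$.
\end{itemize}
By \eqref{conditions}, $(*)$ and Lemma \ref{scaling}, the family $y^0=(y^0_w)$ is orthogonal to $B$. For $v\in S$ we have $(g_*y^0)_v=q_*(c_v+m'e_v)$. Put $z'=z+(m'd/d_0)x_0\in\A_p(X)^{\Br}$. Then $g_*y^0-z'$ has degree $0$ and is divisible by $m'$ at the places of $S$.

\emph{Step 5: the divisible classes.} For $v\mid p$, write $(g_*y^0-z')_v=m'r_v$, where $r_v$ has degree $0$. The degree $e$ of $g$ is $\Delta$ or $p\Delta$, and $\Delta/\delta$ is prime to $p$. Hence $m'/e\in N\Z_p$. Put
$$y_w=y^0_w-\frac{m'}{e}\,(g^*r_v)_w\quad\text{if } w\mid v\mid p,\qquad y_w=y_w^0\quad\text{otherwise.}$$
Then $y\equiv y^0\pmod N$. So $y$ satisfies (1) and (2), and is orthogonal to $B$. It has degree $1$ at every place, hence is orthogonal to $\Br(K)\{p\}$. Finally, $g_*y-z'$ vanishes at the places above $p$ and has degree $0$ at the others. By Lemma \ref{divisible} it is orthogonal to $D(X)$. The same holds for $z'$, so $y$ is orthogonal to the image of $D(X)$. By Lemma \ref{specialisation}, $y$ lies in $\A_p(Y^\theta)^{\Br}$.
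\end{proof}

\begin{cor}\label{cyclicdescent}
If all the varieties $Y^\theta$ satisfy \WAone, then $X$ satisfies \WA.
\end{cor}

\begin{proof}
Approximate the family $y$ of Proposition \ref{keyprop} modulo $n$ at the places above $S$, and push the resulting global cycle forward to $X$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $Y$ dominates $X$, we have $\HH^1(X,\mathcal O_X)=0$. By Lemma \ref{WAtoE}, it is enough to prove \WA{} for $X$.

By \S\ref{functoriality}, we may replace $k$ by an extension of degree prime to $p$. We may thus assume that $k$ contains the $p$-th roots of unity and that $\Gamma_k$ acts on $G(\bar k)$ through a $p$-group. The number of Sylow $p$-subgroups of $G(\bar k)$ is prime to $p$, so one of them, say $G_p$, is defined over $k$. The map $Y/G_p\to Y/G$ has degree prime to $p$, and both hypotheses are inherited by $G_p$. By \S\ref{functoriality} again, we may assume that $G$ is a $p$-group.

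We argue by induction on the order of $G$. If it is at most $p$, then $G$ is trivial or isomorphic to $\mu_p$, and Corollary \ref{cyclicdescent} applies. Otherwise $G$ has a proper central $k$-subgroup $Z\simeq\mu_p$. By equivariant resolution of singularities, $Y/Z$ has a model $Y_1$ on which $G/Z$ acts. Condition (1) holds for this action, so it remains to check condition (2).

Let $\sigma\in\HH^1(K,G/Z)$. If $\A_p(Y_1^\sigma)^{\Br}$ has no element of degree $1$, there is nothing to prove. Suppose that it has one. Let $U\subset X$ be a dense open subset over which $Y$ is a $G$-torsor and $Y_1$ is the induced $G/Z$-torsor. Let $w$ be a finite place of $K$, or any place if $p=2$. By the moving lemma, $Y_1^\sigma$ has a point above some $x\in U(F)$, for an extension $F/K_w$ of degree prime to $p$. The fibre of $Y_1$ at $x$ has class $\sigma_F$, so the fibre of $Y$ at $x$ lifts $\sigma_F$ to $\HH^1(F,G)$. The obstruction to lifting $\sigma$ lies in $\HH^2(K,Z)\simeq\Br(K)[p]$, and we have shown that it vanishes at every place. Hence $\sigma$ lifts to some $\tau\in\HH^1(K,G)$.

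As $Z$ is central, it acts on $Y^\tau$, and $Y_1^\sigma$ is a model of $Y^\tau/Z$. The twists of $Y^\tau$ by $Z$-torsors are twists of $Y$ by $G$-torsors, so they satisfy \WAone. By Corollary \ref{cyclicdescent}, $Y_1^\sigma$ satisfies \WA. This completes the induction.
\end{proof}

\subsection{The case of Weil restrictions}
Once the local cycles have been replaced by rational points, they can be approximated factor by factor and recovered as an exterior product. This argument is due to Liang \cite{Lia20} for products. Balestrieri \cite{Bal26} adapted it to Weil restrictions by means of N. Karpenko's Weil transfer.

Let $L$ be an \'etale algebra of degree $r$ over a field $F$ of characteristic $0$, and let $V$ be smooth and projective over $L$. For a 0-cycle $\alpha$ on $V$, the exterior product of the $r$ conjugates of $\alpha$ is Galois invariant, so it defines a 0-cycle $\mathrm R(\alpha)$ on $\mathrm R_{L/F}V$. The map $\mathrm R$ commutes with extensions of $F$, sends an $L$-point to the corresponding $F$-point, and respects rational equivalence \cite{Kar00}. It is polynomial of degree at most $r$, so
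$$\mathrm R(\alpha+n'\beta)=\mathrm R(\alpha)+\sum_{j=1}^r\binom{n'}{j}\gamma_j$$
for 0-cycles $\gamma_j$ independent of $n'$. Let $n$ be a power of $p$, and put $n'=p^rn$. Then $\mathrm R$ turns congruences modulo $n'$ in $\CH_0$ into congruences modulo $n$.

\begin{proof}[Proof of Theorem \ref{weilthm}]
Let $L=\prod L_i$, of degree $r$ over $k$, let $V=\coprod V_i$, and put $W=\mathrm R_{L/k}V$. We have $\HH^1(\overline W,\Z/p)=0$. By Lemma \ref{WAtoE} and \S\ref{functoriality}, it suffices to prove \WA{} for $W$ when $k$ contains the $p$-th roots of unity.

Let $z\in\A_p(W)^{\Br}$, let $n$ be a power of $p$, and let $S$ be a finite set containing a finite place. Apply Proposition \ref{keyprop} to the trivial action on $W$, with modulus $n'=p^rn$. We obtain $K$ and a family $y\in\A_p(W_K)^{\Br}$ of degree $1$, congruent modulo $n'$ to points $x_w\in W(K_w)=V(L\otimes K_w)$. It is enough to approximate $y$ modulo $n$ above $S$.

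Pull $y$ back to $W_{L\otimes K}$ and push it forward along the canonical morphism $W_{L\otimes K}\to V_{L\otimes K}$. On each component of $V_{L\otimes K}$ we get a family of degree $1$, orthogonal to the $p$-primary Brauer group and congruent to $(x_w)$ modulo $n'$. By hypothesis, there is a 0-cycle $\alpha$ on $V_{L\otimes K}$ which is congruent to $x_w$ in $\CH_0'/n'$ for all $w$ above $S$.

The finite place in $S$ shows that $\alpha$ has degree $1$ modulo $n'$ on each component. Since classes of degree $0$ are divisible over $\mathbb C$, the congruence then holds in $\CH_0/n'$ at the archimedean places too. Therefore $\mathrm R(\alpha)\equiv x_w\equiv y_w\pmod n$ for all $w$ above $S$.
\end{proof}

\end{document}
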